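\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\d{\,\mathrm{d}}
\def\n{\mathbf{n}}

\begin{document}

\title{Generic Phase Separation and Lower Bounds on Coarsening\\ for the Cahn--Hilliard Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the Cahn--Hilliard equation are known to converge to equilibria, and they cannot coarsen too fast. Neither fact implies that the phases separate, because there are finely mixed equilibria. We prove results in the missing direction for the quartic potential in two and three dimensions. In a uniformly convex container of size $L$, with Neumann conditions and mean value in the spinodal interval, almost every solution converges to an equilibrium of energy $O(L^{d-1})$, the order of the minimum. Under very weak random kicks this level is reached in a time polynomial in $L$, from any initial state of bounded energy density. In a general smooth container, with Neumann conditions or the dynamic boundary condition of Liu and Wu, the same kicks make the time-averaged interfacial energy per unit volume decay at least like $1/\log t$, uniformly in $L$. This rate is optimal among bounds that are uniform in the initial datum.
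\end{abstract}

\tableofcontents

\section{Introduction}

A binary mixture quenched into its spinodal region first breaks up into a fine pattern. The pattern then coarsens until the two phases occupy macroscopic regions. The standard model for this process is the Cahn--Hilliard equation
\begin{equation}\label{CH}
\phi_t=\Delta\mu,\qquad \mu=-\Delta\phi+F'(\phi),\qquad F(y)=\tfrac14(y^2-1)^2,
\end{equation}
in a domain $\Omega\subset\mathbb R^d$ ($d=2,3$) with boundary $\Gamma$; see \cite{Mi,Wu}. Interfaces have width of order one, and the container has size $L\gg1$. The free energy
$$E^{\rm bulk}(\phi)=\int_\Omega\tfrac12|\nabla\phi|^2+F(\phi)\d x$$
is of order $L^d$ for a finely mixed state. Its minimum at a fixed mean value in $(-1,1)$ is of order $L^{d-1}$ \cite{Mo87}.

The classical boundary conditions are
\begin{equation}\label{Neu}
\partial_\n\mu=\partial_\n\phi=0\quad\text{on }\Gamma.
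\end{equation}
To model interaction with the wall, Liu and Wu \cite{LW} derived the conditions
\begin{equation}\label{Dyn}
\partial_\n\mu=0,\quad \phi_t=\Delta_\Gamma\mu_\Gamma,\quad
\mu_\Gamma=-\kappa\Delta_\Gamma\phi+\phi+\partial_\n\phi+G'(\phi)\quad\text{on }\Gamma.
\end{equation}
In both cases every solution converges to a single equilibrium \cite{RH,LW}. This has been extended to singular potentials, variable mobilities and convection, see \cite{FW,CGGG,KPSY}. These theorems do not say what the limit looks like, and the structure of the equilibria is raised as a problem in \cite[Remark 6.4]{LW}. In particular, they do not show that the equation separates the phases.

The theory of coarsening has the same gap. The energy per unit volume is expected to decay like $t^{-1/3}$. Kohn and Otto \cite{KO} proved, in a time-averaged sense, that it cannot decay faster; see also \cite{CNO}. No converse holds for all solutions, since some of them converge to unstable equilibria of energy comparable to $L^d$. A converse must therefore use genericity or noise. Maier-Paape and Wanner \cite{MW} described how most solutions leave the homogeneous state. We are not aware of a corresponding result for the late stage of \eqref{CH} when $d\ge2$.

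More is known about stable equilibria. They are monotone on intervals and along cylinders \cite{CGS,GM}. Sternberg and Zumbrun \cite{SZ} studied the connectivity of their transition layers in strictly convex domains. The sharp-interface theory of critical points \cite{HT,TW} takes an energy bound $O(L^{d-1})$ as a hypothesis.

In this paper we prove the following.
\begin{itemize}
\item[(i)] In a uniformly convex domain, almost every solution of \eqref{CH}, \eqref{Neu} with mean value in the spinodal interval ends with energy $O(L^{d-1})$. In general domains, and also for \eqref{Dyn}, the limit has interfacial energy $O(1/\log L)$ per unit volume (Theorem \ref{main1}).
\item[(ii)] In the uniformly convex case, very weak noise brings the energy down to $O(L^{d-1})$ in polynomial time (Theorem \ref{main2}). This contrasts with the exponentially slow motion in one dimension \cite{ABF}.
\item[(iii)] For each of these boundary conditions, the same noise forces coarsening at a rate at least logarithmic, uniformly in $L$. On the torus this rate is attained (Theorem \ref{main3}).
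\end{itemize}

The main step is static. We show that every almost stationary state with too much interface is unstable, at a rate that is only polynomially small (Propositions \ref{local} and \ref{global}). The tool is the slope $q(u)$ of the travelling front of the tilted potential $F(u)-\lambda u$. For an equilibrium $u$ with chemical potential $\lambda$, it satisfies
$$(-\Delta+F''(u))\,q(u)=-\sqrt2\,\big(q(u)^2-|\nabla u|^2\big).$$
The right-hand side is nonpositive by a gradient bound of the type found by Modica \cite{Mo85} and Ilmanen \cite{Il}. Hence stability controls the failure of equipartition. From this we estimate $\lambda$ and then the energy itself. We also use the test functions $\partial_iu$, as in \cite{CaH,Ma,SZ}, and Hersch's balancing argument \cite{He}.

For the dynamics we adapt two known ideas. Almost sure avoidance of unstable equilibria follows the classical scheme of invariant cones and backward uniqueness, cf.\ \cite{Hen}. The effect of noise is measured by comparing two solutions that differ by one kick, as Jin et al.\ \cite{Jin} did for gradient descent. We localize this comparison in space, which makes it independent of the size of the system and of the boundary condition.

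Two limitations should be stated. Our bounds on rates need noise, whereas (i) does not. Also, we do not reach the conjectured law $t^{-1/3}$ for typical data, and the exponent in (ii) is far from the expected value $3$.

Section 2 contains the setting and the statements. The static estimates are proved in Section 3 and the three theorems in Section 4.

\section{Setting and Main Results}

\subsection{The initial boundary value problems}

Let $\Omega_1\subset\mathbb R^d$ ($d=2,3$) be a bounded domain with smooth connected boundary, and let $\Omega=L\Omega_1$ with $L\ge2$. We call $\Omega_1$ uniformly convex if all principal curvatures of its boundary are positive. We consider \eqref{CH} with \eqref{Neu}, with \eqref{Dyn}, or on the torus $\Omega=\mathbb R^d/L\mathbb Z^d$.

For \eqref{Dyn} we assume that $\kappa>0$, that $G\ge0$ is real analytic, and that $G$ is a polynomial or has bounded second and third derivatives. The energy is then
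$$E(\phi)=E^{\rm bulk}(\phi)+\int_\Gamma\tfrac\kappa2|\nabla_\Gamma\phi|^2+\tfrac12\phi^2+G(\phi)\d S,$$
and the phase space is $\mathcal V=\{\phi\in H^1(\Omega):\phi|_\Gamma\in H^1(\Gamma)\}$. In the other two cases $E=E^{\rm bulk}$, $\mathcal V=H^1(\Omega)$, and the surface terms in the next subsection are omitted.

\subsection{Preliminaries}

We write $\|\cdot\|$ for the bulk $L^2$ norm and $\langle\cdot\rangle_U$ for the mean over $U$. The subscript ``ul'' denotes the supremum of a norm over unit balls intersected with the domain. Constants $C,c>0$ may depend on $\Omega_1,\kappa,G$ and on the numbers $m,e_0$ below. Unless stated otherwise, they do not depend on $L$, on time, or on the solution.

Let $X\subset\mathcal V$ be the subspace on which the conserved means vanish. These are $\langle w\rangle_\Omega$ and, for \eqref{Dyn}, also $\langle w\rangle_\Gamma$. Let $Z$ be the completion of $X$ in the norm
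$$\|w\|_*^2=\|\nabla(-\Delta)^{-1}w\|^2+\|\nabla_\Gamma(-\Delta_\Gamma)^{-1}w\|^2_{L^2(\Gamma)},$$
where $\Delta$ carries Neumann or periodic conditions. Then
\begin{equation}\label{interp}
\|w\|^2\le\|w\|_*\|\nabla w\|,\qquad \|w\|^2_{L^2(\Gamma)}\le\|w\|_*\|\nabla_\Gamma w\|_{L^2(\Gamma)}.
\end{equation}

We use the following known facts; see \cite{Mi,RH} and \cite[Theorems 3.1, 3.3, Corollary 6.1]{LW}.
\begin{itemize}
\item Weak solutions are unique and form a continuous semigroup on $\mathcal V$. They belong to $L^2_{\rm loc}([0,\infty);H^3(\Omega))$. For \eqref{Dyn} their traces belong to $L^2_{\rm loc}([0,\infty);H^3(\Gamma))$.
\item They satisfy $E(\phi(t))+\int_0^t\|\nabla\mu\|^2\le E(\phi_0)$.
\item For \eqref{Neu} and \eqref{Dyn}, $\phi(t)$ converges in $H^2(\Omega)$ to an equilibrium $\phi_\infty$.
\end{itemize}
The difference $w=\phi^1-\phi^2$ of two solutions with equal means satisfies
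\begin{equation}\label{diff}
(w_t,\zeta)_*+\int_\Omega(\nabla w\cdot\nabla\zeta+aw\zeta)
+\int_\Gamma(\kappa\nabla_\Gamma w\cdot\nabla_\Gamma\zeta+a_\Gamma w\zeta)=0,\qquad\zeta\in X.
\end{equation}
Here $a=(\phi^1)^2+\phi^1\phi^2+(\phi^2)^2-1\ge-1$ and $a_\Gamma=1+\int_0^1G''(\phi^2+rw)\d r\ge-C$. An equilibrium is called \emph{stable} if the second variation of $E$ is nonnegative on $X$. The bulk part of the second variation is
$$Q_\phi(\psi)=\int|\nabla\psi|^2+F''(\phi)\psi^2\d x.$$

We measure the amount of interface by
$$\iota(\phi)=|\nabla\phi|^2+\mathbf 1_{\{|\phi|\le1/2\}},\qquad
\mathcal I(\phi)=\frac1{|\Omega|}\int_{\Omega^\circ}\iota(\phi)\d x,$$
where $\Omega^\circ=\{x\in\Omega:\operatorname{dist}(x,\Gamma)>3\}$, and $\Omega^\circ=\Omega$ on the torus. The indicator function ensures that a homogeneous mixture near $\phi=0$ does not count as separated.

\medskip\noindent\textbf{Random kicks.}
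Let $(e_j,\lambda_j)$ be the nonconstant, $L^2$-normalized Neumann or periodic eigenpairs of $-\Delta$. With independent standard Gaussians $\eta_j$, set
$$\Xi=\sum_j\lambda_j^{1/2}(1+\lambda_j)^{-4}\eta_je_j.$$
This is Cook's conservative noise \cite{Co}, smoothed at the scale of the interface. For \eqref{Dyn} we condition $\Xi$ on $\langle\Xi\rangle_\Gamma=0$. Its Cameron--Martin space is the subspace of $X$ on which
$$\|\psi\|_{\rm CM}=\|(-\Delta)^{-1/2}(1-\Delta)^4\psi\|$$
is finite. This space embeds into $C^1(\overline\Omega)$ uniformly in $L$. Hence $\Xi(x)$ and $\nabla\Xi(x)$ have uniformly bounded variances.

Let $\Xi_n$ be independent copies of $\Xi$. The \emph{kicked solution} solves the deterministic problem between integer times and jumps by $\phi(n)=\phi(n-)+\sigma_n\Xi_n$ for $n\ge1$. For a time horizon $T$ we assume
\begin{equation}\label{K}
E(\phi_0)\le e_0|\Omega|,\qquad \exp(-T^{1/120})\le\sigma_n\le n^{-2}\quad(1\le n\le2T).
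\end{equation}
For example, $\sigma_n=\sigma n^{-p}$ with any $\sigma\in(0,1]$ and $p\ge2$ is admissible for all large $T$.

\subsection{Main results}

The first theorem concerns the equation without noise. The conserved means are fixed, so the initial data range over a translate of $X$. ``Almost every'' refers to an arbitrary nondegenerate Gaussian measure on this affine space.

\begin{theorem}[Generic phase separation]\label{main1}
(1) Under \eqref{Neu} or \eqref{Dyn}, for almost every $\phi_0$ the limit $\phi_\infty$ is stable and satisfies $\mathcal I(\phi_\infty)\le C/\log L$.

(2) Assume \eqref{Neu}, let $\Omega_1$ be uniformly convex, and let the mean value $m$ satisfy $|m|<1/\sqrt3$. There are $C_*$ and $L_0$, depending only on $\Omega_1$ and $m$, such that for $L\ge L_0$ the set of initial data with
$$E(\phi_\infty)<C_*L^{d-1}$$
is open, dense and of full measure.
\end{theorem}

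\begin{theorem}[Separation in polynomial time]\label{main2}
In the setting of Theorem \ref{main1} (2), let $L\ge L_0$ and $T\ge L^{120}$, and assume \eqref{K}. Then the kicked solution satisfies
$$\mathbb P\big(E(\phi(T))>C_*L^{d-1}\big)\le CT^{-1/5}.$$
\end{theorem}

\begin{theorem}[Lower bound on the coarsening rate]\label{main3}
(1) For each of the three problems, let $2\le T\le L^{12}$ and assume \eqref{K}. Then the kicked solution satisfies
\begin{equation}\label{rate}
\frac1T\int_0^T\mathbb E\,\mathcal I(\phi(t))\d t\le\frac C{\log T}.
\end{equation}

(2) On the torus, let $T$ be large, $T^{1/120}\le L\le T$ and $\sigma_n=\exp(-T^{1/120})$. There is $\phi_0$ with mean zero and $E(\phi_0)\le|\Omega|$ such that, with probability at least $\frac12$, we have $\mathcal I(\phi(t))\ge c/\log T$ for all $t\le T$.
\end{theorem}

\begin{remark}
(1) The bound in Theorem \ref{main1} (2) is the one needed for sharp-interface compactness \cite{Mo87}. As $L\to\infty$, the functions $\phi_\infty(L\,\cdot)$ subconverge in $L^1(\Omega_1)$ to two pure phases separated by an interface of finite area.

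(2) The restriction on $m$ is natural. For $1/\sqrt3<|m|<1$, the constant $m$ is asymptotically stable and has energy $F(m)|\Omega|$.

(3) Theorem \ref{main3} (2) with $T=L^{120}$ shows that Theorem \ref{main2} fails on the torus.
\end{remark}

\section{Instability of Almost Stationary States}

In this section $\phi$ is independent of time and $\mu=-\Delta\phi+F'(\phi)$.

\subsection{Elliptic estimates}

\begin{lemma}\label{ell}
Let $\phi\in H^3(B_2)$, let $b,\lambda\in\mathbb R$ satisfy $F'(b)=\lambda$, and put $M=1+\|\mu-\lambda\|_{L^6(B_2)}$. Then
$$\|\phi-b\|^3_{L^{18}(B_{3/2})}+\|\nabla\phi\|_{L^2(B_1)}\le CM,\qquad
\|\phi\|_{W^{2,6}(B_1)}\le C(M+|b|^3).$$
If $\Omega$ is convex and $\partial_\n\phi=0$, the same holds on $B_r(x)\cap\Omega$ for $x\in\overline\Omega$.
\end{lemma}

\begin{proof}
For $v=\phi-b$ we have $(F'(\phi)-\lambda)v\ge\frac14v^4-v^2$. Let $\chi$ be a cutoff. Testing the equation with $\chi^{18}v^{15}$ gives
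$$\int(\chi v)^{18}\le C\int(\chi v)^{16}+C\int|\mu-\lambda|\,|\chi v|^{15}.$$
The $L^{18}$ bound follows by Young's inequality. Testing with $\chi^2v$ gives the gradient bound. The last bound is the $W^{2,6}$ estimate for the Laplacian.
\end{proof}

Taking $\lambda=\langle\mu\rangle_{B_2}$, we obtain in particular
\begin{equation}\label{crude}
\int_{B_1}\iota(\phi)\le C\Big(1+\int_{B_2}|\nabla\mu|^2\Big).
\end{equation}

We treat two situations in parallel, with $R$ and $L$ large.
\begin{itemize}
\item[\textbf{(Loc)}] $\phi\in H^3(B_{4R})$ and $\|\nabla\mu\|_{L^2(B_{4R})}\le R^{-5}$. We put $U=B_{4R}$, $U'=B_{2R}$ and $\delta=R^{-4}$.
\item[\textbf{(Glob)}] $\Omega_1$ is uniformly convex, $\phi\in H^3(\Omega)$, $\partial_\n\phi=0$, $\langle\phi\rangle_\Omega=m$ with $|m|<1/\sqrt3$, and $\|\nabla\mu\|\le L^{-9}$. We put $U=U'=\Omega$ and $\delta=L^{-8}$.
\end{itemize}
In both cases let $\lambda=\langle\mu\rangle_U$, so that $\|\mu-\lambda\|_{H^1(U)}\le C\delta$. The polynomial $F'-\lambda$ has three distinct real roots exactly when $|\lambda|<\lambda_c:=2/(3\sqrt3)$.

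\begin{lemma}\label{large}
In case (Loc), $|\lambda|\ge\lambda_c$ implies $\langle\iota(\phi)\rangle_{B_R}\le CR^{-2}$. In case (Glob), $|\lambda|<\lambda_c$.
\end{lemma}

\begin{proof}
Suppose $|\lambda|\ge\lambda_c$ and let $b$ be the simple real root of $F'-\lambda$. The function $\Pi(y)=(F'(y)-\lambda)(y-b)$ is nonnegative. On compact subsets of $(-1/\sqrt3,1/\sqrt3)$ it has a positive lower bound independent of $\lambda$. Lemma \ref{ell} gives $\int_{U'}(\phi-b)^2\le C|U'|$. Test the equation with $\chi^2(\phi-b)$, where $\chi$ is a cutoff between $B_R$ and $B_{2R}$ in case (Loc), and $\chi=1$ in case (Glob). This yields
$$\int\chi^2\big(\tfrac12|\nabla\phi|^2+\Pi(\phi)\big)\le C\|\nabla\chi\|_\infty^2|U'|+C\delta|U'|^{1/2}.$$
The first claim follows. In case (Glob) we get $\int\Pi(\phi)\le CL^{-6}$ and $\|\phi-m\|^2\le CL^{-4}$. These bounds are incompatible for large $L$.
\end{proof}

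\subsection{A positive subsolution}

Let $|\lambda|<\lambda_c$ and let $b_-<b_0<b_+$ be the roots of $F'-\lambda$. Then $|b_0|<1/\sqrt3<\pm b_\pm$. Define
$$q(y)=\frac{(b_+-y)(y-b_-)}{\sqrt2}=\frac{1-y^2-b_0y-b_0^2}{\sqrt2},\qquad s=-\frac{3b_0}{\sqrt2}.$$
Direct computation gives
\begin{equation}\label{alg}
F'-\lambda=q\,(q'-s),\qquad q''=-\sqrt2,\qquad F''+2\sqrt2\,q=(y-b_0)^2+1-3b_0^2\ge0.
\end{equation}
Moreover, $q\ge c$ on each compact subset of $(-1/\sqrt3,1/\sqrt3)$, uniformly in $\lambda$.

\begin{lemma}\label{sub}
Assume (Loc) or (Glob), and $|\lambda|<\lambda_c$. There are $u\in C^3(\overline{U'})$ and $\epsilon=C\sqrt\delta$ with the following properties. We have $\|u\|_{C^2}\le C$ and $\|u-\phi\|_{C^1}\le C\delta$. In case (Glob), $\partial_\n u=0$ and $\langle u\rangle_\Omega=m$. With
$$g=q(u)+\epsilon,\qquad\xi=g^2-|\nabla u|^2,\qquad\mathcal L=-\Delta+F''(u),$$
we have in $U'$
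\begin{gather}
|\nabla u|<g\le C,\qquad \|\Delta u-g\,(q'(u)-s)\|_{C^1}\le C\epsilon,\label{g1}\\
\mathcal Lg=-\sqrt2\,\xi+O(\epsilon),\qquad\mathcal L\,\partial_iu=O(\epsilon).\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
Solve $v-\Delta v=\mu-\lambda$ in $U$ with Neumann conditions. Then $\|v\|_{C^{1,1/2}}\le C\|v\|_{H^3}\le C\delta$, and $v$ has mean zero. The function $u=\phi-v$ satisfies
$$-\Delta u+F'(u)=\lambda+f,\qquad f=v+F'(u)-F'(\phi).$$
By Lemma \ref{ell}, $\|f\|_{C^{1,1/2}}\le C\delta$ on $B_{4R-2}$, respectively on $\Omega$. Schauder estimates give the regularity of $u$. By \eqref{alg},
\begin{equation}\label{exact}
\mathcal L\,q(u)=-\sqrt2\big(q(u)^2-|\nabla u|^2\big)+q'(u)f,\qquad\mathcal L\,\partial_iu=\partial_if.
\end{equation}
It remains to prove $|\nabla u|<g$.

Put $r=(|\nabla u|^2+\delta^2)^{1/2}$. Since $r\Delta r\ge\nabla u\cdot\nabla\Delta u$, we have $\mathcal Lr\le C\delta$. Hence $h=r-q(u)$ satisfies
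$$-\Delta h+\big(F''(u)+2\sqrt2\,q(u)\big)h+\sqrt2\,h^2\le C\delta.$$
By \eqref{alg}, $-\Delta h+\sqrt2h^2\le C\delta$ wherever $h>0$.

In case (Glob), let $\mathrm{II}$ be the second fundamental form of $\Gamma$. The Neumann condition gives
\begin{equation}\label{II}
\tfrac12\partial_\n|\nabla u|^2=-\mathrm{II}(\nabla u,\nabla u)\le-cL^{-1}|\nabla u|^2\quad\text{on }\Gamma.
\end{equation}
Thus $\partial_\n h\le0$, and the maximum principle yields $h\le C\sqrt\delta$. In case (Loc), compare $h$ on $B_{3R}$ with the supersolution $C\sqrt\delta+CR^2(9R^2-|x|^2)^{-2}$. As $\sqrt\delta=R^{-2}$, this gives the same bound on $B_{2R}$. Choose $\epsilon$ to be twice this bound.
\end{proof}

Integration by parts and \eqref{g2} give
\begin{equation}\label{Qg}
Q_u(g\zeta)=\int g^2|\nabla\zeta|^2-\sqrt2\int g\xi\,\zeta^2+O(\epsilon)\int\zeta^2.
\end{equation}
Here $\zeta$ is smooth, and compactly supported in $B_{2R}$ in case (Loc). Note that $g\xi>0$.

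\subsection{Instability in a large ball}

\begin{proposition}\label{local}
There is $C_1$ such that the following holds for large $R$. If (Loc) holds and $\langle\iota(\phi)\rangle_{B_R}>C_1/\log R$, then $|\lambda|<\lambda_c$, and some $\psi\in H^1_0(B_{2R})$ of mean zero satisfies $Q_\phi(\psi)<-R^{-2}\|\psi\|^2$.
\end{proposition}

\begin{proof}
Lemma \ref{large} gives $|\lambda|<\lambda_c$. Suppose that no such $\psi$ exists. Then $Q_u(\psi)\ge-CR^{-2}\|\psi\|^2$ for all $\psi\in H^1_0(B_{2R})$ of mean zero.

Let $\chi$ be a cutoff between $B_{3R/2}$ and $B_{2R}$. Put $\zeta=\chi\,(x_1-z)/R$, with $|z|\le2R$ chosen so that $\int g\zeta=0$. By \eqref{Qg}, $\int g\xi\zeta^2\le CR^{d-2}$. Treating the slab $|x_1-z|\le\sqrt R$ separately, we obtain $\langle g\xi\rangle_{B_{3R/2}}\le CR^{-1/2}$. The function $p=g-|\nabla u|$ satisfies $0<p^3\le g\xi$ and $\xi\le Cp$. Hence
\begin{equation}\label{psmall}
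\langle p\rangle_{B_{3R/2}}\le CR^{-1/6}.
\end{equation}

Let $K\ge1+\sup|F''(u)|$ be a fixed constant. For every unit vector $e$, the function $v=g+e\cdot\nabla u$ is positive. By \eqref{g2},
$$(K-\Delta)v\ge v-Cp-C\epsilon.$$
For $1\le\ell\le\log R$, let $\mathcal G$ be the Dirichlet Green function of $K-\Delta$ in $B_{\ell+1}$ with pole at the centre. Then $\int\mathcal G\le1$, and Harnack's inequality gives $\mathcal G\ge e^{-C\ell}$ on $B_\ell$. For $x\in B_{R+\ell}$ it follows that
$$v(x)\ge e^{-C\ell}\int_{B_\ell(x)}v-C(\mathcal G*p)(x)-C\epsilon.$$
Choose $e$, depending on $x$, so that $v(x)=p(x)$. Since $u$ is bounded, the divergence theorem gives $|\int_{B_\ell(x)}e\cdot\nabla u|\le C\ell^{d-1}$. Therefore
$$\int_{B_\ell(x)}g\le C\ell^{d-1}+Ce^{C\ell}\big(p(x)+(\mathcal G*p)(x)+\epsilon\big).$$
Integrating over $x\in B_{R+\ell}$ and using \eqref{psmall}, we find
$$\langle g\rangle_{B_R}\le C\ell^{-1}+Ce^{C\ell}R^{-1/6}.$$
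Take $\ell=c\log R$ with $c$ small. Since $\iota(\phi)\le Cg$, we conclude that $\langle\iota(\phi)\rangle_{B_R}\le C/\log R$. This contradicts the assumption if $C_1$ is large.
\end{proof}

\subsection{Instability in a uniformly convex domain}

\begin{proposition}\label{global}
There is $C_2=C_2(\Omega_1,m)$ such that the following holds for large $L$. If (Glob) holds and $E(\phi)>C_2L^{d-1}$, then some $\psi\in H^1(\Omega)$ of mean zero satisfies $Q_\phi(\psi)<-L^{-4}\|\psi\|^2$.
\end{proposition}

\begin{proof}
Lemmas \ref{large} and \ref{sub} apply, with $\epsilon=CL^{-4}$. Suppose that no such $\psi$ exists. Then
\begin{equation}\label{stab}
Q_u(\psi)\ge-CL^{-4}\|\psi\|^2\quad\text{whenever }\langle\psi\rangle_\Omega=0.
\end{equation}
We shall deduce $E(\phi)\le CL^{d-1}$. Put $J_k=\int_\Omega g^k$, and let $z\in\Omega$ be the barycentre of the measure $g\d x$.

\medskip\textbf{First estimate: there is an interface in the interior.}
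We claim that there is a cutoff $\chi\in C_c^\infty(\Omega)$, with $0\le\chi\le1$, $|\nabla\chi|^2\le CL^{-2}\chi$ and $|\Delta\chi|\le C$, such that
\begin{equation}\label{e1}
\int\chi\,|x-z|^2g^4\ge cL^{d+1}.
\end{equation}
In particular, $\int\chi g\ge cL^{d-1}$ and $J_2\ge cL^{d-1}$.

Let $\Omega'$ be the image of $\Omega$ under a homothety of ratio $1-\theta$ about its centroid. Let $\chi$ be the rescaled square of a fixed cutoff, equal to $1$ on $\Omega'$. The small number $\theta$ will depend only on $\Omega_1$ and $m$. Fix a compact interval $I\subset(-1/\sqrt3,1/\sqrt3)$ of positive length centred at $m$. Then $g\ge c$ where $u\in I$.

If $|\{u\in I\}|\ge|\Omega|/4$, then \eqref{e1} is immediate. Otherwise, since $u$ is bounded and has mean $m$, the sets $A_-$ and $A_+$ where $u$ lies below and above $I$ both have measure at least $cL^d$. The pairs $(x,y)\in\Omega^2$ whose segment leaves $\Omega'$ or meets $B_{\theta L}(z)$ have measure at most $C\theta L^{2d}$. For small $\theta$, the remaining pairs in $A_-\times A_+$ have measure at least $cL^{2d}$.

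Along each of their segments $u$ crosses $I$. As $g>|\nabla u|$, the integral of $f=\chi|x-z|^2g^4$ over such a segment is at least $cL^2$. Now \eqref{e1} follows from the elementary inequality
$$\int_\Omega\int_\Omega\Big(\int_{[x,y]}f\Big)\d x\d y\le CL^{d+1}\int_\Omega f.$$

\textbf{Second estimate: the gradient on the boundary.}
Let $\psi_i=\partial_iu-k_i\chi g$ with $k_i=\int\partial_iu\big/\int\chi g$. These functions have mean zero, and $|k_i|\le CL^{d-1}/\int\chi g\le C$. By \eqref{g2}, \eqref{II} and \eqref{Qg},
$$\sum_iQ_u(\psi_i)\le-\frac cL\int_\Gamma|\nabla u|^2+C|k|^2L^{-2}\int\chi g+C\epsilon L^d.$$
The mixed terms are $O(\epsilon L^d)$ because $\chi g$ vanishes on $\Gamma$. The second term on the right is at most $CL^{d-3}$. Hence \eqref{stab} gives
\begin{equation}\label{e2}
\int_\Gamma|\nabla u|^2\le CL^{d-2}.
\end{equation}

\textbf{Third estimate: the discrepancy.}
By Hersch's lemma \cite{He,LY}, there is a conformal embedding $\Theta:\mathbb R^d\to\mathbb S^d$ with $\int_\Omega g\Theta=0$. The integral $\int_{\mathbb R^d}|\nabla\Theta|^d$ depends only on $d$, so $\int_\Omega|\nabla\Theta|^2\le CL^{d-2}$. Apply \eqref{Qg} and \eqref{stab} to the components of $\Theta$ and sum. Then do the same for the components of $x-z$. We obtain
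\begin{equation}\label{e3}
\int g\xi\le CL^{d-2},\qquad\int|x-z|^2g\xi\le CJ_2+CL^{d-2}\le CJ_2.
\end{equation}

\textbf{Fourth estimate: the chemical potential.}
Write $q'=q'(u)$ and $\mathsf B=gD^2u-q'\,\nabla u\otimes\nabla u$. From \eqref{g1} and Bochner's formula,
$$\operatorname{tr}\mathsf B=q'\xi-sg^2+O(\epsilon),\qquad
\tfrac12\Delta\xi=g^2q'^2-sq'\xi-|D^2u|^2+O(\epsilon).$$
Using $\nabla|\nabla u|^2=2gq'\nabla u-\nabla\xi$, we deduce
$$|\mathsf B|^2=-\tfrac12g^2\Delta\xi+g\nabla g\cdot\nabla\xi-sg^2q'\xi+q'^2\xi^2+O(\epsilon).$$
Multiply by a nonnegative $\omega\in C^2(\overline\Omega)$ vanishing on $\Gamma$, and move all derivatives off $\xi$. Since $\partial_\n g=0$, $|\nabla g|\le Cg$, $|\Delta g|\le C$ and $\xi\le g^2$, this gives
\begin{equation}\label{boch}
\int\omega|\mathsf B|^2-\frac12\int_\Gamma g^2\xi\,\partial_\n\omega
\le C\int\big(\omega+|\nabla\omega|+|\Delta\omega|\big)(g\xi+\epsilon).
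\end{equation}

First let $\omega$ be bounded in $C^2$ and equal to the distance from $\Gamma$ near $\Gamma$. By \eqref{e3},
\begin{equation}\label{e4}
\int_\Gamma g^2\xi\le CL^{d-2}.
\end{equation}
Next take $\omega=\chi|x-z|^2$. The formula for the trace gives $s^2g^4\le C(|\mathsf B|^2+g\xi+\epsilon)$. Thus \eqref{e1}, \eqref{e3} and \eqref{boch} imply
\begin{equation}\label{e5}
s^2\le CJ_2L^{-d-1}.
\end{equation}
In particular, $s^2\le C/L$.

\medskip\textbf{Fifth estimate: balance of forces.}
Let $\mathsf S=g^2(|\nabla u|^2\,\mathrm{Id}-\nabla u\otimes\nabla u)$. Because $\nabla g$ is parallel to $\nabla u$, \eqref{g1} yields
$$\nabla\cdot\mathsf S=sg^3\nabla u-\tfrac12g^2\nabla\xi+O(\epsilon).$$
Also $\mathsf S\n=g^2|\nabla u|^2\n$ on $\Gamma$. Therefore
$$(d-1)\int g^2|\nabla u|^2=\int_\Gamma g^2|\nabla u|^2(x-z)\cdot\n-\int(x-z)\cdot(\nabla\cdot\mathsf S).$$
The boundary term is $O(L^{d-1})$ by \eqref{e2}. The field $g^3\nabla u$ is the gradient of a bounded function of $u$, so its contribution is $O(|s|L^d)$. After integration by parts, the term with $\nabla\xi$ is $O(L^{d-1})$ by \eqref{e3} and \eqref{e4}. Adding $\int g^2\xi\le CL^{d-2}$, we find
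\begin{equation}\label{e6}
J_4\le CL^{d-1}+C|s|L^d.
\end{equation}

\textbf{Conclusion.}
By \eqref{Qg} with $\zeta=1$, we have $\int F''(u)g^2\le C\epsilon L^d$. For large $L$,
$$F''(u)+3\sqrt2\,g=2+O(|s|+\epsilon)\ge1.$$
Hence $J_2\le3\sqrt2J_3+C\epsilon L^d$. Since $J_3^2\le J_2J_4$, this gives $J_2\le CJ_4+C\epsilon L^d$. Now \eqref{e5} and \eqref{e6} yield
$$J_2\le CL^{d-1}+C(J_2L^{d-1})^{1/2}.$$
Thus $J_2\le CL^{d-1}$ and $|s|\le C/L$. Finally, $\frac12|\nabla\phi|^2+F(\phi)\le C(g^2+s^2+\epsilon)$, so $E(\phi)\le CL^{d-1}$.
\end{proof}

\section{Long-time Behavior}

\subsection{Proof of Theorem \ref{main1}: generic initial data}

In Steps 1 and 2 the domain is fixed, and constants may depend on it and on the equilibrium.

\medskip\textbf{Step 1. A cone condition.}
Let $u$ be an equilibrium that is not stable, and let $\mathcal Q$ be the second variation of $E$ at $u$. It defines a self-adjoint operator in $Z$ with compact resolvent. Let $P\ne0$ be the projection onto its negative eigenspaces, and let $-\gamma$ be the negative eigenvalue closest to zero.

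Suppose two solutions with the same means stay within distance $r$ of $u$ in $L^\infty$ for $t\ge n$. Split their difference $w$ into $w_1=Pw$ and $w_2=w-w_1$. The squared bulk and surface $L^2$ norms of $w_1$ are at most $C\|w_1\|_*^2$. Those of $w_2$ are at most $C(\mathcal Q(w_2)+\|w_2\|_*^2)$, and $\mathcal Q(w_2)\ge0$. Testing \eqref{diff} with $w_1-w_2$ gives, for small $r=r(u)$,
$$\frac12\frac{\mathrm d}{\mathrm dt}\big(\|w_1\|_*^2-\|w_2\|_*^2\big)
\ge(\gamma-Cr)\|w_1\|_*^2-Cr\|w_2\|_*^2
\ge\frac\gamma2\big(\|w_1\|_*^2-\|w_2\|_*^2\big).$$
As $w$ is bounded, $w(n)$ must lie in the closed cone
$$\mathcal C=\{w\in Z:\|Pw\|_*\le\|w-Pw\|_*\}\ne Z.$$

\textbf{Step 2. Unstable equilibria attract a null set.}
Let $\mathcal S$ be the closed set of data whose solutions satisfy $\|\phi(t)-u\|_\infty\le r(u)$ for all $t\ge n$. Suppose it has positive measure.

Fix a vector $h$ in the Cameron--Martin space of the measure. The points of $\mathcal S$ that are isolated in $\mathcal S$ along the direction $h$ form a null set, since there are countably many on each line parallel to $h$. Hence some $\phi_0\in\mathcal S$ is non-isolated along every $h$ in a countable dense subset of $X$.

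Let $\mathcal U:Z\to Z$ be the solution operator on $[0,n]$ of \eqref{diff} with $\phi^1=\phi^2=\phi$. It is bounded by \eqref{interp}. Let $\phi^\eta$ be the solution with datum $\phi_0+\eta h$. As $\eta\to0$, the coefficients of \eqref{diff} for the pair $(\phi^\eta,\phi)$ converge in $L^{3/2}(\Omega)\times L^2(\Gamma)$ at every time, and they are uniformly bounded in that space. The energy estimate for \eqref{diff} then shows that
$$\eta^{-1}\big(\phi^\eta(n)-\phi(n)\big)\to\mathcal Uh\quad\text{in }Z.$$
By Step 1 and density, the range of $\mathcal U$ lies in $\mathcal C$.

On the other hand, $\mathcal U^*$ is the solution operator of the same equation with the coefficients reversed in time. By interpolation between $L^\infty H^1$ and $L^2H^3$, the coefficients belong to $L^2(0,n;L^\infty\cap W^{1,3})$, in $\Omega$ and on $\Gamma$. So the solutions satisfy
$$\|w_t+Aw\|_*\le\beta(t)\|w\|_X,\qquad\beta\in L^2(0,n),$$
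where $A\ge0$ is self-adjoint with form domain $X$. A solution of such an inequality that vanishes at the final time vanishes identically \cite{BT}. Thus $\mathcal U^*$ is injective and $\mathcal U$ has dense range, a contradiction.

So $\mathcal S$ is null. Since $C(\overline\Omega)$ is separable, countably many of the open balls with centre $u$ and radius $r(u)$ cover all unstable equilibria. Every solution converges uniformly. Taking the union over these balls and over $n\in\mathbb N$, we see that $\phi_\infty$ is stable for almost every $\phi_0$.

\medskip\textbf{Step 3. Stable equilibria.}
Let $\phi_\infty$ be stable and $R=\sqrt L$. Mean-zero functions supported in the interior of $\Omega$ belong to $X$. For large $L$, Proposition \ref{local} therefore gives $\langle\iota(\phi_\infty)\rangle_{B_R(x)}\le C_1/\log R$ whenever $B_{4R}(x)\subset\Omega$. Integrate in $x$, and use \eqref{crude} within distance $5R$ of $\Gamma$. This proves (1) for large $L$. For bounded $L$, \eqref{crude} alone suffices.

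In case (2), Proposition \ref{global} gives $E(\phi_\infty)<C_*L^{d-1}$ with $C_*=C_2+1$. The set of data with this property has full measure, so it is dense. It is open because $E(\phi(t))$ is continuous in $\phi_0$ and nonincreasing in $t$. \qed

\subsection{Escape from unstable states}

On $\mathbb R^d$ we use the norm $\|w\|_*=\|(-\Delta)^{-1/2}w\|$.

\begin{lemma}\label{growth}
Let $w$ solve $w_t=\Delta(-\Delta w+aw)$, $w(0)=\psi\in H^1$, on $\mathbb R^d$ or on $\Omega$ with Neumann conditions, where $0<\|\psi\|_*<\infty$. Let $a_0\in W^{1,6}_{\rm ul}$ satisfy $a_0\ge-1$, and put $\beta(t)=\|a(t)-a_0\|_{W^{1,6}_{\rm ul}}$. There is $c_1>0$ such that, if
$$\int|\nabla\psi|^2+a_0\psi^2\le-\gamma\|\psi\|_*^2,\qquad\int_0^\tau\beta^2\le c_1\gamma$$
for some $\gamma>0$, then $\|w(t)\|_*\ge e^{\gamma t/4-1}\|\psi\|_*$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $A$ be the self-adjoint operator, with respect to $\|\cdot\|_*$, of the form $\int|\nabla w|^2+a_0w^2$. Then $w_t+Aw=f$, where
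$$\|f\|_*=\|\nabla((a-a_0)w)\|\le C\beta\|w\|_{H^1}.$$
The Rayleigh quotient $\Lambda=(Aw,w)_*/\|w\|_*^2$ satisfies
$$\Lambda'\,\|w\|_*^2=-2\|(A-\Lambda)w\|_*^2+2((A-\Lambda)w,f)_*\le\tfrac12\|f\|_*^2.$$
While $\Lambda\le0$, \eqref{interp} gives $\|\nabla w\|\le\|w\|\le\|w\|_*$, and so $\Lambda'\le C\beta^2$. For small $c_1$ it follows that $\Lambda\le-\gamma/2$ on $[0,\tau]$. Consequently $(\log\|w\|_*)'\ge\gamma/2-C\beta$. It remains to note that $C\int_0^t\beta\le C\sqrt{c_1\gamma t}\le\gamma t/4+1$.
\end{proof}

From now on $\phi$ is the kicked solution and \eqref{K} holds. We set
$$R=T^{1/120},\qquad\tau=R^8,\qquad\rho=R^9.$$
For a non-integer time $t_0\in(0,T)$ we define a region $W$ and an event $\mathcal M$ in two cases.
\begin{itemize}
\item \emph{Local case:} $W=B_{4\rho}(x_0)\subset\Omega$ and $\mathcal M=\{\langle\iota(\phi(t_0))\rangle_{B_R(x_0)}>C_1/\log R\}$.
\item \emph{Global case:} the assumptions of Theorem \ref{main2} hold, so that $L\le R$. Here $W=\Omega$ and $\mathcal M=\{E(\phi(t_0))>C_2L^{d-1}\}$.
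\end{itemize}
Put $\mathcal D(t)=\|\nabla\mu(t)\|_{L^2(W)}$. Let $\mathcal A$ be the event that the solution is almost at rest in $W$, in the sense that
\begin{equation}\label{quiet}
\mathcal D(t_0)^2+\int_{t_0}^{t_0+\tau+1}\mathcal D^2\d t+\sum_{t_0<n\le t_0+\tau+1}\sigma_n^2\|\Xi_n\|^2_{L^2(W)}\le R^{-80}.
\end{equation}

\begin{lemma}\label{escape}
In both cases, $\mathbb P(\mathcal A\cap\mathcal M)\le e^{-R}$ for large $R$ and almost every $t_0$.
\end{lemma}

\begin{proof}
In the local case take $x_0=0$. Condition on $\phi^0=\phi(t_0)$. We may assume that $\phi^0\in H^3$, that $\mathcal M$ holds, and that $\mathcal D(t_0)\le R^{-40}$.

\medskip\textbf{Step 1. Choice of a direction.}
By Proposition \ref{local} or Lemma \ref{large}, $|\lambda|<\lambda_c$. Poincar\'e's inequality gives $\|\mu(t_0)-\lambda\|_{H^1(W)}\le1$. By Lemma \ref{ell}, $\phi^0$ is bounded in $W^{2,6}_{\rm ul}$ on $B_{4\rho-2}$, respectively on $\Omega$.

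Proposition \ref{local} or \ref{global} provides $\psi$ with $\|\psi\|=1$ and $Q_{\phi^0}(\psi)\le-R^{-4}$. In particular $\|\nabla\psi\|\le1$. Smooth $\psi$ at scale $cR^{-4}$, by convolution in the local case and by the Neumann heat semigroup in the global case. This does not increase $\|\nabla\psi\|$, and it changes $\psi$ by at most $cR^{-4}$ in $L^2$. The new function, again called $\psi$, belongs to $X$ and satisfies
\begin{equation}\label{psi}
c\le\|\psi\|_*\le CR,\qquad Q_{\phi^0}(\psi)\le-cR^{-6}\|\psi\|_*^2,\qquad\|\psi\|_{\rm CM}+\|\psi\|_{H^2}\le R^{40}.
\end{equation}
In the local case it is supported in $B_{3R}$, and \eqref{psi} also holds with the norm $\|\cdot\|_*$ of $\mathbb R^d$.

Let $n$ be the first integer after $t_0$. Write $\Xi_n=\eta\psi/\|\psi\|_{\rm CM}+\Xi'$, where $\eta$ is a standard Gaussian independent of $\Xi'$. Condition also on $\Xi'$ and on all later kicks. It suffices to show that any two values $\eta_1\ne\eta_2$ leading to \eqref{quiet} satisfy $|\eta_1-\eta_2|\le e^{-R}$.

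Let $\phi^1,\phi^2$ be the corresponding solutions, and shift time so that $n$ becomes $0$. Put
$$\alpha=\sigma_n(\eta_1-\eta_2)/\|\psi\|_{\rm CM},\qquad w=(\phi^1-\phi^2)/\alpha.$$
The later kicks cancel, so $w$ solves \eqref{diff} on $[0,\tau]$ with $w(0)=\psi$.

\medskip\textbf{Step 2. The coefficient is almost frozen.}
The estimates of this step hold on $B_{3\rho}$, respectively on $\Omega$. Let $\mathcal D=\mathcal D^1+\mathcal D^2$. By the equation and \eqref{quiet},
$$\|\phi^i(t)-\phi^0\|_{H^{-1}(W)}\le CR^{-36}.$$
So smooth local averages of $\phi^i(t)$ are bounded. Apply Lemma \ref{ell} with $\lambda$ a local mean of $\mu^i(t)$. Its first bound shows that $|b|^3\le C(1+\mathcal D)$. Hence
\begin{equation}\label{bound}
\|\phi^i\|^3_{L^{18}_{\rm ul}}+\|\phi^i\|_{W^{2,6}_{\rm ul}}\le C(1+\mathcal D).
\end{equation}
By interpolation, $\|\nabla\phi^i\|_{L^9_{\rm ul}}\le C(1+\mathcal D)^{2/3}$. Thus $\|a\|_{W^{1,6}_{\rm ul}}\le C(1+\mathcal D)$. At times when $\mathcal D\le1$, we use in addition
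$$\|v\|_{W^{1,6}}\le C\|v\|_{H^{-1}}^{1/4}\|v\|_{W^{2,6}}^{3/4}$$
on unit balls, with $v=\phi^i-\phi^0$. Altogether,
\begin{equation}\label{frozen}
\|a-F''(\phi^0)\|_{W^{1,6}_{\rm ul}}\le C(R^{-9}+\mathcal D),\qquad
\int_0^\tau\|a-F''(\phi^0)\|^2_{W^{1,6}_{\rm ul}}\le CR^{-10}.
\end{equation}

\textbf{Step 3. The global case.}
By \eqref{psi} and \eqref{frozen}, Lemma \ref{growth} applies with $\gamma=cR^{-6}$. It gives $\|w(t)\|_*\ge e^{cR^2}$ on $[\tau-1,\tau]$. By \eqref{bound}, $\int_{\tau-1}^\tau\|w\|_*^2\le CL^{d+2}\alpha^{-2}$. Hence, with a smaller $c$,
\begin{equation}\label{alpha}
|\alpha|\le e^{-cR^2}.
\end{equation}
Since $\sigma_n\ge e^{-R}$, this implies $|\eta_1-\eta_2|\le R^{40}e^{R-cR^2}\le e^{-R}$.

\medskip\textbf{Step 4. The local case.}
Outside $W$ we know only the lower bounds on $a$ and $a_\Gamma$. We therefore compare $w$ with a solution on $\mathbb R^d$. For $j=1,2$, let $\chi_j$ be a cutoff between $B_{j\rho}$ and $B_{(j+1)\rho}$. Put $\tilde a=\chi_2a$, and solve
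$$\tilde w_t=\Delta(-\Delta\tilde w+\tilde a\tilde w)\quad\text{on }\mathbb R^d,\qquad\tilde w(0)=\psi.$$
Lemma \ref{growth} with $a_0=\chi_2F''(\phi^0)$ gives $\|\tilde w(t)\|_*\ge e^{cR^2}$ on $[\tau-1,\tau]$.

We have $\tilde w=\psi+\Delta N$, where
$$N_t+\Delta^2N-\tilde a\Delta N=-\Delta\psi+\tilde a\psi,\qquad N(0)=0.$$
Test this with $\omega N$, where $\omega=\exp\sqrt{1+|x|^2}$. The test is justified by bounded approximations of $\omega$. We obtain
$$\frac{\mathrm d}{\mathrm dt}\int\omega N^2+c\int\omega\big(|\nabla N|^2+|D^2N|^2\big)
\le C(1+\|\tilde a\|_\infty^2)\int\omega\big(N^2+\psi^2+|\Delta\psi|^2\big).$$
By \eqref{frozen}, $\int_0^\tau\|\tilde a\|_\infty^2\le C\tau$. Since $\rho=R\tau$, Gronwall's lemma shows that on $\mathbb R^d\setminus B_\rho$
\begin{equation}\label{tail}
\|N\|_{L^\infty(0,\tau;L^2)}+\|N\|_{L^2(0,\tau;H^2)}\le e^{C\tau-\rho/2}\le e^{-\rho/3}.
\end{equation}

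The function $\hat w=\psi+\Delta(\chi_1N)$ is supported in $B_{2\rho}$ and belongs to $X$. It satisfies
$$\hat w_t=\Delta(-\Delta\hat w+a\hat w+\mathcal R),\qquad\mathcal R=[\Delta^2-a\Delta,\chi_1]N.$$
By \eqref{frozen} and \eqref{tail}, $\|\mathcal R\|_{L^2(0,\tau;H^{-1})}\le e^{-\rho/4}$. Subtract this equation from \eqref{diff} and test with $v=w-\hat w$. The bounds $a\ge-1$, $a_\Gamma\ge-C$ and \eqref{interp} give
$$\frac{\mathrm d}{\mathrm dt}\|v\|_*^2+c\|v\|_{H^1(\Omega)}^2\le C\|v\|_*^2+C\|\mathcal R\|_{H^{-1}}^2,\qquad v(0)=0.$$
Thus $\int_0^\tau\|w-\hat w\|^2\le1$. Combining this with \eqref{tail}, Poincar\'e's inequality on $B_{2\rho}$ and \eqref{bound}, we get
$$e^{2cR^2}\le\int_{\tau-1}^\tau\|\tilde w\|_*^2\le1+C\rho^2\int_{\tau-1}^\tau\|\hat w\|^2\le C\rho^{d+2}(1+\alpha^{-2}).$$
This gives \eqref{alpha}, and we conclude as in Step 3.
\end{proof}

We also need the energy balance. Let $\Delta_n=E(\phi(n))-E(\phi(n-))$. Taylor's formula and the uniform Gaussian moments of $\Xi(x)$ and $\nabla\Xi(x)$ give
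$$\mathbb E|\Delta_n|\le C\sigma_n\big(|\Omega|+\mathbb E\,E(\phi(n-))\big).$$
Since $\sigma_n\le n^{-2}$, the energy inequality implies
\begin{equation}\label{budget}
\sup_{t\le2T}\mathbb E\,E(\phi(t))+\mathbb E\int_0^{2T}\|\nabla\mu\|^2\d t+\sum_{n\le2T}\sigma_n^2\,\mathbb E\|\Xi_n\|^2\le C|\Omega|.
\end{equation}

\subsection{Proof of Theorem \ref{main2}: separation in polynomial time}

Use the global case of Lemma \ref{escape}. By \eqref{budget} and Markov's inequality,
$$\frac2T\int_{T/2}^T\mathbb P(\mathcal A^c)\d t_0\le CR^{80}\tau L^d/T\le CR^{-29}.$$
Hence $\mathbb P(E(\phi(t_0))>C_2L^{d-1})\le CR^{-29}$ for some $t_0\in(T/2,T)$. After that time the energy increases only through the kicks, and
$$\mathbb P\Big(\sum_{T/2<n\le T}|\Delta_n|>1\Big)\le CL^d/T\le CR^{-117}.$$
As $C_*=C_2+1$ and $R^{-29}\le T^{-1/5}$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{main3}: the logarithmic rate}

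\textbf{Part I. The bound \eqref{rate}.}
By \eqref{budget} we may assume that $T$ is large. The assumption $T\le L^{12}$ gives $\rho/L\le1/R$. By \eqref{crude} and \eqref{budget}, the points of $\Omega^\circ$ within distance $5\rho$ of $\Gamma$ contribute at most $C/R$ to the left-hand side of \eqref{rate}.

The integral of $\iota(\phi)$ over the remaining points is at most $\int\langle\iota(\phi)\rangle_{B_R(x_0)}\d x_0$, taken over all $x_0$ with $B_{4\rho}(x_0)\subset\Omega$. For such $x_0$, \eqref{crude} and Lemma \ref{escape} give
$$\mathbb E\langle\iota(\phi(t_0))\rangle_{B_R(x_0)}\le\frac{C_1}{\log R}+C\big(e^{-R}+\mathbb P(\mathcal A^c)\big)+C\,\mathbb E\langle|\nabla\mu(t_0)|^2\rangle_{B_{2R}(x_0)}.$$
Integrate in $(x_0,t_0)$ and divide by $T|\Omega|$. By \eqref{budget}, the last term contributes at most $C/T$. By Markov's inequality, $\mathbb P(\mathcal A^c)$ contributes at most $CR^{80}\tau\rho^d/T\le CR^{-5}$. This proves \eqref{rate}.

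\medskip\textbf{Part II. Optimality.}
Let $q(y)=(1-y^2)/\sqrt2$. For small $\nu>0$, let $u(x_1)$ be the periodic solution of $u''=F'(u)$ with $q(u)^2-u'^2=\nu^2$. Its period is continuous in $\nu$ and asymptotic to $2\sqrt2\log(1/\nu)$. As $L\gg\log T$, we can choose $\nu\in[T^{-3},T^{-1}]$ so that the period divides $L$. Then $u$ has mean zero, $E(u)\le|\Omega|$, and $\|\nabla u\|^2\ge c|\Omega|/\log T$.

Since $q(u)\ge\nu$, \eqref{exact} gives $\mathcal L\,q(u)\ge-\sqrt2\,\nu\,q(u)$. As $q(u)$ is positive, it follows that $Q_u(w)\ge-2T^{-1}\|w\|^2$. Take a convex combination with $Q_u(w)\ge\|\nabla w\|^2-\|w\|^2$ and use \eqref{interp}. We obtain
$$Q_u(w)\ge\frac1{2T}\|w\|_{H^1}^2-\frac CT\|w\|_*^2,\qquad w\in X.$$

Let $\phi_0=u$ and $w=\phi-u$. Between kicks, Young's and Sobolev's inequalities and \eqref{interp} give
$$\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_*^2+Q_u(w)=-\int(3uw^3+w^4)\le C\int|w|^{14/5}\le C\|w\|_*^{4/5}\|w\|_{H^1}^2.$$
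Thus $\frac{\mathrm d}{\mathrm dt}\|w\|_*^2\le CT^{-1}\|w\|_*^2$ as long as $\|w\|_*\le cT^{-5/4}$. With probability at least $\frac12$ we have $\sum_{n\le T}\sigma_n\|\Xi_n\|_*\le T^{-2}$. On this event, a continuity argument gives $\|w(t)\|_*\le CT^{-2}$ for $t\le T$. Therefore
$$\|\nabla\phi(t)\|^2\ge\|\nabla u\|^2-2\|w(t)\|_*\|\nabla\Delta u\|\ge c|\Omega|/\log T$$
for all $t\le T$. \qed

\end{document}
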